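\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\old}{\operatorname{old}}
\newcommand{\Halve}{\textnormal{\textsc{Halve}}}

\title{Deterministic Fully Dynamic Coloring of Triangle-Free Graphs\\ with Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triangle-free graphs of maximum degree $\Delta$ are $O(\Delta/\ln\Delta)$-colorable. Assadi and Yazdanyar recently maintained an $O(\Delta/(\gamma^2\ln\Delta))$ coloring of such an $n$-vertex graph under edge updates in $O(\Delta^\gamma\log n)$ time per update, for any constant $\gamma\in(0,1)$. Their algorithm is randomized and its time bound is amortized.

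We show that neither randomization nor amortization is needed once $\Delta$ exceeds a fixed power of $\log n$. In this range, we give a \textbf{deterministic} algorithm that uses $O(\Delta/(\gamma\ln\Delta))$ colors and has \textbf{worst-case} update time $O(\Delta^\gamma)+2^{O((\log\log n)^2)}$. We also maintain a coloring with $(1+\eps)\Delta/\ln\Delta$ colors deterministically.

The proofs use neither the Lov\'asz Local Lemma nor entropy compression. They rest on a local recoloring step that halves the number of uncolored neighbors any vertex can have.
\end{abstract}

\tableofcontents

\section{Introduction}

Greedy coloring uses at most $\Delta+1$ colors on a graph of maximum degree $\Delta$. Johansson~\cite{Joh96} proved that $O(\Delta/\ln\Delta)$ colors suffice when the graph has no triangles. Molloy~\cite{Mol19} lowered this to $(1+o(1))\Delta/\ln\Delta$, which is optimal up to a factor of $2+o(1)$.

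We consider the problem of maintaining such a coloring of an $n$-vertex triangle-free graph while edges are inserted and deleted. The difficulty is that the neighbors of a vertex can use up the entire palette, so a single conflict may force many vertices to change color.

Three recent papers address this problem against an adaptive adversary. Assadi and Yazdanyar~\cite{AY26} use $O(\Delta/(\gamma^2\ln\Delta))$ colors with update time $O(\Delta^\gamma\log n)$, or $(1+\eps)\Delta/\ln\Delta$ colors with update time $O(\Delta^2\log n)$. Haeupler, Mitrovi\'c, Ramachandran, Sheu, and Tarjan~\cite{HMRST26} use $6\Delta/\ln\Delta$ colors with update time $\Ot(\Delta^3)$. Haeupler and Paramonov~\cite{HP26} use $O_\eps(\Delta/\ln\Delta)$ colors with update time $n^{1/2+\eps}$. All of these algorithms are randomized and amortized. For general graphs, a deterministic amortized algorithm is known with $(1+o(1))\Delta$ colors~\cite{BCHN18}, and a randomized worst-case one with $\Delta+1$ colors~\cite{GH26}. We are not aware of a published guarantee of either kind for $O(\Delta/\ln\Delta)$ coloring.

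The standard way to make a static coloring algorithm dynamic is to rebuild at $k$ different time scales, giving each scale its own palette~\cite{BCK19,SW20}. This recolors about $n^{1/k}$ vertices per update and multiplies the number of colors by $k$. With $O(\Delta/\ln\Delta)$ colors it therefore gives only update times that are polynomial in $n$.

\subsection{Our Contributions}

Our main result removes both randomization and amortization from the main theorem of~\cite{AY26}, provided that $\Delta$ is not too small.

\begin{result}\label{res:main}
For all constants $\gamma\in(0,2]$ and $\eps>0$ there is a constant $C$ such that, for $\Delta\geq\log^C n$, a deterministic algorithm maintains an explicit $(4+\eps)\Delta/(\gamma\ln\Delta)$ coloring of a fully dynamic triangle-free graph with worst-case update time
\[
O(\Delta^\gamma)+2^{O((\log\log n)^2)}.
\]
\end{result}

When $\Delta\geq 2^{C(\log\log n)^2}$ for a large enough constant $C$, this is simply $O(\Delta^\gamma)$. In that range, Result~\ref{res:main} matches deterministically, and on every update, the time that~\cite{AY26} obtain on average against an \emph{oblivious} adversary. The number of colors also grows as $1/\gamma$ instead of $1/\gamma^2$, although that gain alone could be had by retuning the recursion in~\cite{AY26}.

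The constant $4$ becomes $2$ if we accept either amortized time or $O(\log n)$ time to read the color of a vertex. With this relaxation, our basic algorithm reaches Molloy's bound.

\begin{result}\label{res:base}
For every constant $\eps>0$ there is a constant $C$ such that, for $\Delta\geq\log^C n$, a deterministic algorithm maintains a $(1+\eps)\Delta/\ln\Delta$ coloring of a fully dynamic triangle-free graph with update time $\Delta^2\cdot 2^{O((\log\log n)^2)}$. The bound is amortized if the coloring is explicit, and worst-case if colors are read by $O(\log n)$-time queries.
\end{result}

\paragraph{Our techniques.}
We rebuild at $O(\log n)$ time scales, but all scales share one main palette. Each scale has only a tiny spare palette of its own. To make this possible, we show how to trade any set of uncolored vertices for a slightly larger one that meets every neighborhood in very few vertices.

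The trade proceeds by halving. We grow a constant number of shells around the uncolored set and form many small groups of colors. Each group is recolored from scratch, up to its own radius. Conflicts arise mostly where a group meets its boundary. Because the radii differ between groups, as in the shifting technique~\cite{Bak94}, these conflicts take up only a small part of each neighborhood.

Recoloring from scratch needs a fast deterministic static algorithm. We derive one from a short local search for heavy independent sets. It follows Shearer's argument~\cite{She83} and borrows the idea of reweighting vertices from Martinsson and Steiner~\cite{MS25}.

To get from $\Delta^2$ to $\Delta^\gamma$ we repeatedly partition the graph into parts of smaller degree, as in~\cite{BCHN18,AY26}. Those papers maintain the partition by an amortized argument, which we replace with a second use of halving. Finally, we pass from batches of updates to single updates along the lines of~\cite{NSW17,JS21}, and interleave two copies of the algorithm to keep the output explicit.

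\paragraph{What remains open.}
We do not cover the whole range of $\Delta$. For $\Delta<\log^C n$ we prove nothing, and for $\Delta$ only slightly larger our update time can exceed the randomized amortized bound of~\cite{AY26}. The lower bound on $\Delta$ is used for concentration and to afford one spare palette per time scale. We also leave open whether $O(\Delta/\ln\Delta)$ colors are possible in polylogarithmic time against an adaptive adversary.

\section{Preliminaries}

\paragraph{Notation.}
Throughout, $\ell:=\lceil\log_2 n\rceil$ and all degree bounds are at most $n$. We take $\eps\leq 1/10$ to be constant and $n$ to be sufficiently large. The notation $\Ot(\cdot)$ hides a factor $\ell^{O(1)}$, and $\Oh(\cdot)$ hides a factor $\ell^{O(\log\ell)}=2^{O((\log\log n)^2)}$. Hidden constants may depend on $\eps$ and $\gamma$.

We write $\deg(v,X):=|N(v)\cap X|$. A set $X$ is \textbf{$D$-thin} if $\deg(v,X)\leq D$ for \emph{every} vertex $v$ of the graph, inside or outside $X$. A partial coloring is \textbf{$f$-frugal} if each color class is $f$-thin. It has \textbf{defect} at most $h$ if each colored vertex has at most $h$ neighbors of its own color. Thus proper means defect $0$.

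\paragraph{Dynamic graphs.}
The graph starts empty, $G_t$ is the graph after $t$ updates, and $\Delta$ is a known bound on all degrees. We use a word RAM with $O(\log n)$-bit words. Its memory is initially zero, which encodes that all vertices have the first color. A coloring is \textbf{explicit} if it is stored in an array indexed by the vertices.

We say that the problem has a \textbf{$(Q,T)$ solution} if there are deterministic algorithms that maintain a proper coloring with each of the following guarantees:
\begin{enumerate}
\item[(a)] $Q$ colors, worst-case update time $T$, and $O(\log n)$ time to read a color;
\item[(b)] $Q$ colors, amortized update time $T$, and an explicit coloring;
\item[(c)] $2Q$ colors, worst-case update time $T$, and an explicit coloring.
\end{enumerate}

\paragraph{Deterministic balancing.}
The following form of Raghavan's method~\cite{Rag88} replaces all random choices.

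\begin{proposition}\label{prop:balance}
Suppose that each of several items has a nonempty list of options, and each option is an integer vector with entries in $[0,f]$. Let $\mu$ be the expected sum when every item picks a uniformly random option. Let $N\leq n^{O(1)}$ be the total number of options and nonzero entries. In deterministic time $\Ot(N)$, we can pick one option per item so that every coordinate $j$ of the sum is at most $(1+\eps)\mu_j+O(f\ell)$.
\end{proposition}
\begin{proof}
Ignore coordinates that are zero in all options, and process the items one by one. Let $S$ be the sum of the options picked so far, and let $M$ be the sum of the means of the same items. Define
\[
\Phi:=\sum_j(1+\eps)^{S_j/f}\,e^{-\eps M_j/f}.
\]
Since $(1+\eps)^z\leq 1+\eps z$ on $[0,1]$, a random option for the next item does not increase $\Phi$ in expectation. We pick the best option, which requires looking only at this item's nonzero entries. Floating-point numbers with $O(\log n)$ bits suffice to do so while losing a total factor of at most $2$ in $\Phi$.

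At the end $\Phi\leq 2N$, so $S_j\ln(1+\eps)\leq\eps\mu_j+f\ln(2N)$. The claim follows from $\ln(1+\eps)\geq\eps/(1+\eps)$.
\end{proof}

For example, in a graph of maximum degree $d$, we can \textbf{split} a $D$-thin set $U$ into $p$ parts that are $((1+\eps)D/p+O(\ell))$-thin, in time $\Ot(|U|dp)$. Here the items are the vertices of $U$, the options are the parts, and coordinate $(v,i)$ counts the neighbors of $v$ in part $i$.

\section{An $\Oh(\Delta^2)$ Update Time Algorithm}\label{sec:base}

\begin{theorem}[Formalizing Result~\ref{res:base}]\label{thm:base}
For every fixed $\eps>0$ there is a constant $C$ such that, for $\Delta\geq\ell^C$, fully dynamic coloring of triangle-free graphs has a $(Q,T)$ solution with $Q=(1+\eps)\Delta/\ln\Delta$ and $T=\Oh(\Delta^2)$.
\end{theorem}

We first reduce the theorem to a statement about a few batches of updates. We then give the static algorithm and the halving step, and finish by proving the reduction.

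\subsection{Setup}

A \textbf{batch algorithm} is a deterministic algorithm that starts from the empty graph and receives at most $3\ell$ batches, one at a time. A batch lists the edges in which the next graph differs from the current one. The algorithm has \textbf{cost} $T$ if it processes a batch of $u$ edges in time at most $uT$, including the update of an explicit coloring.

\begin{lemma}\label{lem:batch}
There is a constant $C=C(\eps)$ such that, for $d\geq\ell^C$, a batch algorithm of cost $\Oh(d^2)$ properly colors triangle-free graphs of maximum degree at most $d$ with $(1+8\eps)d/\ln d$ colors.
\end{lemma}

\begin{lemma}\label{lem:reduction}
A batch algorithm of cost $T$ that maintains a proper $Q$-coloring yields a $(Q,\Ot(T))$ solution.
\end{lemma}

\subsection{The Static Algorithm}

The existence of the independent set in the next lemma is known~\cite{Mol19,MS25}. What we need is to find it deterministically in near-linear time. We write $W(S):=\sum_{v\in S}W_v$.

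\begin{lemma}\label{lem:indep}
Let $H$ be a triangle-free graph on at most $n$ vertices, with nonnegative integer weights $W_v\leq n^{O(1)}$. Suppose its degrees are at most $d$, where the integer $d$ is large in terms of $\eps$. In deterministic time $\Ot(|V(H)|+|E(H)|)$, we can find an independent set $I$ with
\[
W(I)\geq(1-\eps)\,\frac{\ln d}{d}\,W(V(H)).
\]
\end{lemma}
\begin{proof}
Let $\delta:=1/\lceil4/\eps\rceil$ and $J:=\lfloor\log_{1+\delta}(\delta d)\rfloor$. Each vertex holds a value $x_v$, initially $1/d$, and a counter $j_v$, initially $J$. To \emph{raise} a vertex with $j_v\geq1$ is to multiply $x_v$ by $1+\delta$ and decrease $j_v$ by one. Thus we always have $x_v\leq\delta(1+\delta)^{-j_v}$, and hence $j_vx_v\leq1$.

The algorithm deletes vertices, and all sums below range over the remaining ones. Define
\[
s_v:=\sum_{u\in N(v)}x_u,\qquad y_v:=\sum_{u\in N(v)}W_uj_ux_u,\qquad \Psi:=\sum_vW_vj_vx_v(2-s_v).
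\]
Repeat the following until no vertex remains.
\begin{enumerate}
\item While raising some vertex increases $\Psi$, raise it.
\item Choose $u$ maximizing $W_u/s_u$, giving priority to isolated vertices. Add $u$ to $I$, and delete $u$ and its neighbors.
\end{enumerate}

The terms of $\Psi$ that involve $v$ add up to $\pi_v:=x_v\bigl(W_vj_v(2-s_v)-y_v\bigr)$. Raising $v$ would replace $\pi_v$ by $(1+\delta)\bigl(\pi_v-W_vx_v(2-s_v)\bigr)$. Since $2-s\leq1/s$ for $s>0$, after Step 1 every non-isolated vertex with $j_v\geq1$ satisfies
\[
\pi_v\leq(1+1/\delta)\,W_vx_v/s_v .
\]
This also holds when $j_v=0$, because then $\pi_v\leq0$.

Consider Step 2. The set $N(u)$ is independent since $H$ is triangle-free. Deleting it therefore lowers $\Psi$ by exactly $\sum_{v\in N(u)}\pi_v$. By the choice of $u$,
\[
\sum_{v\in N(u)}\pi_v\leq(1+1/\delta)\sum_{v\in N(u)}x_v\frac{W_v}{s_v}\leq(1+1/\delta)\,W_u .
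\]
Deleting the now isolated vertex $u$ lowers $\Psi$ by a further $2W_uj_ux_u\leq2W_u$.

Initially all $s_v\leq1$, so $\Psi\geq JW(V(H))/d$. At the end $\Psi=0$. Hence
\[
W(I)\geq\frac{\delta J}{(1+3\delta)d}\,W(V(H))\geq\frac{\ln(\delta d)-\delta}{(1+3\delta)d}\,W(V(H)),
\]
which gives the claimed bound for large $d$.

Each vertex is raised $O(\log d)$ times and deleted once. Each such event changes $s$ and $y$ only at its neighbors. We keep a list of the vertices worth raising and a priority queue for Step 2. All numbers are rationals with $O(\log n)$ bits, so the time bound follows.
\end{proof}

\begin{lemma}\label{lem:static}
There is a constant $C=C(\eps)$ with the following property. Let $G$ be an $n$-vertex triangle-free graph of maximum degree at most $d$, and let $Y$ be a $D$-thin set with $\ell^C\leq D\leq d$. In deterministic time $\Ot(|Y|d^2)$, we can properly color $G[Y]$ with at most $(1+\eps)D/\ln D$ colors so that every color class is $(D/\ell^{10})$-thin in $G$.
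\end{lemma}
\begin{proof}
Put $\delta:=\eps/10$, $p:=\ell^{11}$, and $\lambda:=\ell^4/D$. We use Proposition~\ref{prop:balance} and Lemma~\ref{lem:indep} with $\delta$ in place of $\eps$. We may assume $N(Y)\neq\emptyset$. For the set $U\subseteq Y$ of uncolored vertices, define
\[
D_U:=\max_v\deg(v,U)\qquad\text{and}\qquad S:=\frac1\lambda\ln\sum_{v\in N(Y)}e^{\lambda\deg(v,U)} .
\]
Then $D_U\leq S\leq D_U+D/\ell^3$.

While $D_U>D/\ell^2$, we create a color class as follows. Let $w$ be the probability distribution on $N(Y)$ with $w_v$ proportional to $e^{\lambda\deg(v,U)}$. Give each $u\in U$ the weight $W_u:=\sum_{v\in N(u)}w_v$. The entropy $\mathrm{H}(w)$ is at most $\ln n$, so
\[
W(U)=\sum_vw_v\deg(v,U)=S-\mathrm{H}(w)/\lambda\geq D_U-D/\ell^3\geq(1-1/\ell)D_U .
\]
Split $U$ into $p$ parts that are $D'$-thin, where $D':=\lceil(1+2\delta)D_U/p\rceil\leq D/\ell^{10}$. Apply Lemma~\ref{lem:indep} to the heaviest part, after rounding the weights to multiples of $n^{-2}$. For large $C$ we have $\ln D'\geq(1-\delta)\ln D$. We thus obtain a $D'$-thin independent set $I$ with
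\[
W(I)\geq(1-\delta)\,\frac{\ln D'}{D'}\cdot\frac{W(U)}p-O(1/n)\geq(1-5\delta)\ln D .
\]
Give $I$ a new color. Since $\lambda\deg(v,I)\leq\ell^{-6}$ for all $v$,
\[
\sum_vw_v\,e^{-\lambda\deg(v,I)}\leq1-(1-\delta)\lambda W(I).
\]
Hence $S$ drops by at least $(1-6\delta)\ln D$. As $S$ starts at no more than $(1+\ell^{-3})D$ and stays nonnegative, there are at most $(1+8\delta)D/\ln D$ iterations. Each takes $\Ot(|Y|d)$ time.

Once $D_U\leq D/\ell^2$, split $U$ into $p$ parts that are $(2D/\ell^{13})$-thin. Color each part greedily with its own colors. This adds at most $2D/\ell^2+p\leq\delta D/\ln D$ colors.
\end{proof}

\subsection{The \textsc{Halve} Algorithm}\label{sec:halve}

We begin with two constructions that do not need triangle-freeness and are used again in Section~\ref{sec:fast}. A \textbf{halving instance} consists of:
\begin{itemize}
\item a graph with at most $n^2$ vertices and maximum degree at most $d$;
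\item an $f$-frugal partial coloring $\varphi$ with $q$ colors, where $f\leq d/\ell^7$ and $\ell^{11}\leq q\leq d$;
\item a nonempty $D$-thin set $X$ of uncolored vertices, where $d/\ell^3\leq D\leq d$.
\end{itemize}
There may be uncolored vertices outside $X$. These are left alone.

\paragraph{Shells.}
Let $m:=\lceil64/\eps\rceil$, and define
\[
A_0:=X,\qquad A_{j+1}:=A_j\cup\{v:\deg(v,A_j)>d/\ell^9\},\qquad A:=A_m .
\]
Counting edges gives $|A_{j+1}|\leq(1+\ell^9)|A_j|$. Thus $|A|=\Ot(|X|)$, and the shells can be found in time $\Ot(|X|d)$.

\paragraph{Groups.}
Define
\[
b:=\max\{1,\lfloor\eps d/D\rfloor\},\qquad d_*:=\frac d{b\ell^2},\qquad q_*:=\Bigl\lfloor\frac q{b\ell^2}\Bigr\rfloor .
\]
Only a $1/b$ fraction of the colors will be touched. We record that
\begin{equation}\label{eq:params}
b\leq\ell^3\qquad\text{and}\qquad\ell^2d_*=d/b\leq2D/\eps .
\end{equation}

\begin{lemma}\label{lem:groups}
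Given a halving instance and a set $Z\supseteq A$, in time $\Ot(|Z|d)$ we can find disjoint sets $\CC_1,\dots,\CC_{\ell^2}$ of $q_*$ colors each, and a partition $X_1,\dots,X_{\ell^2}$ of $X$, with the following property. For each \textbf{group} $Y_g:=X_g\cup\varphi^{-1}(\CC_g)$, every $v\in Z$ has $\deg(v,Y_g)\leq(1+3\eps)d_*$, and the set $Y_g\cap Z$ is $(1+3\eps)d_*$-thin.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{prop:balance}. Coordinate $(v,g)$ counts the neighbors $u\in Y_g$ of $v$ for which $u\in Z$ or $v\in Z$. There are two kinds of items. Each vertex of $X$ picks its group. Each of $q_*$ disjoint blocks of $b\ell^2$ colors picks a cyclic shift of itself, and then gives its $g$-th color to $\CC_g$ for $g=1,\dots,\ell^2$. The input has size $\Ot(|Z|d)$, and by frugality all entries are at most $d/\ell^7$.

If $b=1$, every coordinate has expectation at most $d/\ell^2=d_*$. Otherwise $D\leq\eps d/b$, and the expectation is at most $d_*+D/\ell^2\leq(1+\eps)d_*$. Since $d_*\geq d/\ell^5$, every coordinate ends up at most $(1+\eps)^2d_*+O(d/\ell^6)\leq(1+3\eps)d_*$.
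\end{proof}

The next lemma picks the vertices that lose their colors.

\begin{lemma}\label{lem:evict}
Suppose each group $g$ has a list of subsets of $Y_g\cap Z$, and no vertex lies in more than a $2/m$ fraction of the sets in a list. Then Proposition~\ref{prop:balance} picks one set per group so that their union is $(D/2)$-thin.
\end{lemma}
\begin{proof}
The items are the groups, and coordinate $v$ counts the neighbors of $v$ in the chosen sets. All entries are at most $2d_*$. By~\eqref{eq:params}, each coordinate has expectation at most $\ell^2\cdot2d_*\cdot2/m\leq D/8$. The additive error is $O(d_*\ell)=O(D/\ell)$.
\end{proof}

For the rest of this subsection, the graph is triangle-free and has $n$ vertices, $\varphi$ is proper, $d\geq\ell^C$ for a large constant $C$, and $q:=\lceil(1+7\eps)d/\ln d\rceil$.

\begin{Algorithm}[$\Halve$]\label{alg:halve}\leavevmode
\begin{enumerate}
\item Compute the shells, and compute the groups for $Z:=A\cup N(A)$. Identify each $\CC_g$ with the cyclic group of order $q_*$.
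\item For each $g$, use Lemma~\ref{lem:static} to find a proper coloring $\psi_g:Y_g\cap A\to\CC_g$.
\item Consider the adjacent pairs $(w,u)$ with $w\in Y_g\cap A$ and $\varphi(u)\in\CC_g$. Such a pair \emph{clashes} under a shift $s$ if $\psi_g(w)+s=\varphi(u)$. Call $s$ \emph{good} for $g$ if at most $2d|A|/q_*$ pairs clash under it.
\item For each radius $\rho\in\{0,\dots,m-1\}$ and each good shift $s$, let $K_g(\rho,s)$ be the set of vertices $u\notin A_\rho$ such that some pair $(w,u)$ with $w\in Y_g\cap A_\rho$ clashes under $s$. Use Lemma~\ref{lem:evict} to pick one pair $(\rho_g,s_g)$ for each group.
\item Color each $Y_g\cap A_{\rho_g}$ by $\psi_g+s_g$. Uncolor and return $X':=\bigcup_gK_g(\rho_g,s_g)$.
\end{enumerate}
\end{Algorithm}

\begin{lemma}\label{lem:halve}
$\Halve$ runs in time $\Ot(|X|d^2)$. It colors all of $X$ and uncolors only $X'$, which is $(D/2)$-thin and has size $\Ot(|X|)$. The new partial coloring is proper and $(f+d/\ell^{10})$-frugal.
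\end{lemma}
\begin{proof}
We first check that Step 2 has enough colors. The set $Y_g\cap A$ is $(1+3\eps)d_*$-thin, and $\ln d_*\geq(\ln d)/(1+\eps)$ for large $C$. So the number of colors used by Lemma~\ref{lem:static} is at most
\[
(1+\eps)^2(1+3\eps)\frac{d_*}{\ln d}\leq(1+6\eps)\frac{d_*}{\ln d}\leq q_* .
\]

A group has at most $d|A|$ pairs, and each pair clashes under exactly one shift. Hence at least $q_*/2\geq d/(4\ell^6)$ shifts are good. Moreover, $|X'|\leq\ell^2\cdot2d|A|/q_*=\Ot(|X|)$.

Next we verify the hypothesis of Lemma~\ref{lem:evict}. Fix a vertex $u$. At most one radius has $u\in A_{\rho+1}\setminus A_\rho$. For any other radius, either $u\in A_\rho$ or $\deg(u,A_\rho)\leq d/\ell^9$, so $u$ lies in $K_g(\rho,s)$ for at most $d/\ell^9$ shifts. Thus $u$ lies in at most a $1/m+4/\ell^3\leq2/m$ fraction of the sets, and $X'$ is $(D/2)$-thin.

Colors outside the groups are untouched. After Step 5, the class of a color in $\CC_g$ has two parts. The part inside $A_{\rho_g}$ is contained in one class of $\psi_g$, which is independent and $(d/\ell^{10})$-thin. The part outside $A_{\rho_g}$ is contained in the old class. No edge joins the two parts, because its outer endpoint would lie in $X'$. This proves properness and frugality.

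Step 2 takes $\Ot(|A|d^2)$ time. The sets $K_g(\rho,s)$ have total size $\Ot(|A|d)$, so the vectors in Step 4 have $\Ot(|A|d^2)$ nonzero entries. Step 1 takes $\Ot(|Z|d)=\Ot(|A|d^2)$ time.
\end{proof}

Let $r:=\lceil3\log_2\ell\rceil$. Every set is $d$-thin, so $r$ halvings, with $D=d,d/2,d/4,\dots$, turn any set of uncolored vertices into a $(d/\ell^3)$-thin one. We stop early if the set becomes empty.

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
We use a main palette of $q$ colors and, for each batch, a separate spare palette of $\lfloor d/\ell^3\rfloor+1$ colors. The total is at most $q+3\ell(d/\ell^3+1)\leq(1+8\eps)d/\ln d$. Let $\varphi$ be the partial coloring given by the main palette, so vertices with spare colors count as uncolored in $\varphi$.

On receiving a batch, we update the graph and uncolor the set $X$ of endpoints of inserted edges. We run $\Halve$ $r$ times, each time on the set returned by the previous call. We then color the last set greedily from the spare palette of this batch.

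Both endpoints of every new edge are uncolored, so updating the graph harms neither properness nor frugality. There are at most $3\ell r$ calls to $\Halve$ over all batches. Hence $\varphi$ is always $(3\ell r\cdot d/\ell^{10})$-frugal, and every call receives a valid halving instance. Each call enlarges the uncolored set by a factor of at most $\ell^{O(1)}$. A batch of $u$ edges therefore takes time $u\cdot\ell^{O(r)}d^2=\Oh(ud^2)$.
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:base}}

Theorem~\ref{thm:base} follows from Lemmas~\ref{lem:batch} and~\ref{lem:reduction} after rescaling $\eps$. It remains to prove the latter. The reduction in~\cite{JS21} keeps a number of copies that is exponential in the number of batches. We avoid this by using persistence.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Store the memory of the batch algorithm in a binary trie with path copying~\cite{DSST89}. A memory access then takes $O(\log n)$ time, and we can resume from any stored \emph{version} of the memory without destroying it. We also store the edge set persistently and keep a log of recent updates. Step $t$ means the processing of the $t$-th update, and $G_t$ is empty for $t\leq0$.

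\medskip\noindent\textbf{Part (a).}
For each level $i\in\{0,\dots,2\ell\}$ and each multiple $t$ of $2^i$, we build a version $M_i(t)$ that represents $G_t$. It is obtained by applying one batch to a parent version.
\begin{itemize}
\item For $i=2\ell$, the parent is the initial memory, and the batch has at most $n^2\leq2^i$ edges.
\item For $i<2\ell$, the parent is $M_{i+1}(t')$, where $t'$ is the multiple of $2^{i+1}$ with $t-t'\in\{2\cdot2^i,3\cdot2^i\}$. The batch has at most $3\cdot2^i$ edges.
\end{itemize}
Each version results from at most $2\ell+1\leq3\ell$ batches. Versions with $t\leq0$ equal the initial memory and need no work.

We spread the construction of $M_i(t)$ evenly over steps $t,\dots,t+2^i-1$. Its parent is ready in time, since $t'+2^{i+1}-1<t$. This costs $\Ot(T)$ per level and per step. A version of level $i$ is needed for only $O(2^i)$ steps, after which its storage is reused. Queries after step $t$ are answered from $M_0(t)$.

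\medskip\noindent\textbf{Part (b).}
By induction on $i$, the ancestor of $M_0(t)$ at level $i$ is
\[
M_i\bigl(2^i\lfloor(t+2)/2^i\rfloor-2^{i+1}\bigr).
\]
It is replaced exactly at the steps $t$ with $2^i\mid t+2$. We call this a \emph{switch} of level $i$. The new ancestor is complete by the end of step $t+1-2^i$.

A vertex is \emph{affected} by a switch if its color was written while building the old or the new ancestor at that level. A switch affects $O(2^iT)$ vertices, and it affects none if $t<2^i$. If the color of a vertex changes at step $t$, then some switch at step $t$ affects it. So it suffices to copy the colors of the affected vertices to the output at every switch, which takes $\Ot(T)$ amortized time.

\medskip\noindent\textbf{Part (c).}
Run two copies of the algorithm from Part (a), with disjoint palettes. Advance the clock of the second copy by $\sigma:=(4^\ell-1)/3$, as if it had received $\sigma$ empty updates. The binary digits of $\sigma$ alternate, so for $2\leq i\leq2\ell$ its distance from every multiple of $2^i$ is at least $2^i/4$. Therefore:
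\begin{equation}\label{eq:apart}
\text{switches of different copies, both of level at least $i$, are at least $2^i/4$ steps apart.}
\end{equation}

Each vertex \emph{shows} its current color in one of the two copies. The resulting coloring is proper however these copies are chosen. We choose them so that no vertex shows a copy at the moment that a large switch of that copy affects it.

Consider a switch of level $i\geq3$ at step $t$. During the $2^i/8$ steps before $t$, we gradually give every affected vertex a \emph{mark} that names the level and the copy. The affected vertices are already known by then. During the $2^i/8$ steps after $t$, we gradually remove these marks. An unmarked vertex shows the first copy. A marked vertex shows the copy that is \emph{not} named by its mark of lowest level, with ties broken in a fixed way.

At the end of each step, we rewrite the output entry of every vertex whose marks changed, and of every vertex affected by a switch of level below $3$. All this takes $\Ot(T)$ time per step.

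To see that the other entries remain correct, suppose that a switch of level $i\geq3$ affects $v$ at step $t$. Then $v$ carries the mark of this switch. A mark of level $j\leq i$ from the other copy would come from a switch within $2^j/8$ steps of $t$, contradicting~\eqref{eq:apart}. Hence $v$ does not show the switching copy at step $t$.
\end{proof}

\section{An $O(\Delta^\gamma)+2^{O((\log\log n)^2)}$ Update Time Algorithm}\label{sec:fast}

\begin{theorem}[Formalizing Result~\ref{res:main}]\label{thm:main}
For all fixed $\gamma\in(0,2]$ and $\eps>0$ there is a constant $C$ such that, for $\Delta\geq\ell^C$, fully dynamic coloring of triangle-free graphs has a $(Q,T)$ solution with
\[
Q=\frac{2+\eps}\gamma\cdot\frac\Delta{\ln\Delta}\qquad\text{and}\qquad T=O(\Delta^\gamma)+2^{O((\log\log n)^2)}.
\]
\end{theorem}

We prove the theorem by lowering the degree a constant number of times and then applying Lemma~\ref{lem:batch}. The next lemma performs one such reduction.

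\begin{lemma}\label{lem:stage}
Let $\ell^{11}\leq q\leq d/\ell^5$. There is a batch algorithm of cost $\Oh(q^2)$ that, on any graph $G$ of maximum degree at most $d$, maintains a coloring $\chi$ of all vertices with at most $(1+\eps)q$ colors and defect at most $(1+9\eps)d/q$. It also maintains the subgraph $G_\chi$ of monochromatic edges. A batch of $u$ edges changes $\Oh(u)$ edges of $G_\chi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:stage}]
Define
\[
k:=\lceil4/\gamma\rceil,\qquad\beta:=(1-\eps)\gamma/2,\qquad q:=\lfloor\Delta^{(1-\beta)/k}\rfloor,\qquad d_i:=\Bigl(\frac{1+9\eps}q\Bigr)^i\Delta .
\]
Then $q^2\leq\Delta^{\gamma/2}$ and $\Delta^\beta\leq d_k=O(\Delta^\beta)$. For large $C$, we have $\ell^{11}\leq q\leq d_i/\ell^5$ for all $i<k$, and $d_k$ is large enough for Lemma~\ref{lem:batch}.

Let $H_0$ be the input graph. For $i=0,\dots,k-1$, run Lemma~\ref{lem:stage} on $H_i$ with degree bound $d_i$. Let $\chi_i$ be its coloring and $H_{i+1}$ its subgraph of monochromatic edges. Run Lemma~\ref{lem:batch} on the triangle-free graph $H_k$ to get a proper coloring $\chi_k$.

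We color each vertex $v$ by the tuple $(\chi_0(v),\dots,\chi_k(v))$. This is proper: if $H_i$ is the last graph containing an edge, then $\chi_i$ separates its endpoints. The number of tuples is at most
\[
\bigl((1+\eps)q\bigr)^k\cdot\frac{(1+8\eps)d_k}{\ln d_k}\leq\frac{(1+9\eps)^{2k+1}}{1-\eps}\cdot\frac{2\Delta}{\gamma\ln\Delta}.
\]
Since $k$ depends only on $\gamma$, rescaling $\eps$ gives the stated value of $Q$.

A batch of $u$ edges causes one batch of $\Oh(u)$ edges in each $H_i$, because $k$ is constant. The combined batch algorithm thus has cost $\Oh(q^2+d_k^2)=\Oh(\Delta^{(1-\eps)\gamma})$. By Lemma~\ref{lem:reduction}, the update time is $P\cdot\Delta^{(1-\eps)\gamma}$ for some $P=2^{O((\log\log n)^2)}$. This is at most $\Delta^\gamma+P^{1/\eps}$.
\end{proof}

\subsection{Halving for Defective Colorings}

We adapt $\Halve$ to colorings with a defect. The role of the static algorithm is played by a list version of Lov\'asz's local search~\cite{Lov66}.

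\begin{lemma}\label{lem:defective}
Consider a halving instance with $q\leq d/\ell^5$ in which $\varphi$ has defect at most $h$, where $h\geq(1+8\eps)d/q$. In time $\Ot(|X|dq)$, we can color all of $X$, recolor some vertices, and uncolor a $(D/2)$-thin set $X'$, so that the new partial coloring is $(f+d/\ell^{10})$-frugal and has defect at most $h+d/(q\ell^3)$. Only vertices of $A$ change, and only their adjacency lists are read.
\end{lemma}
\begin{proof}
Compute the shells, and compute the groups for $Z:=A$. By Lemma~\ref{lem:evict}, we can pick radii $\rho_g\in\{0,\dots,m-1\}$ so that
\[
X':=\bigcup_g\,Y_g\cap(A_{\rho_g+1}\setminus A_{\rho_g})
\]
is $(D/2)$-thin. Uncolor $X'$ and all the sets $R_g:=Y_g\cap A_{\rho_g}$. We now color each $R_g$ from $\CC_g$. Different groups use different colors, so we may fix $g$.

\medskip\noindent\textbf{Choosing lists.}
Give every $w\in R_g$ an arbitrary list $L_w\subseteq\CC_g$ of $a:=\lceil\eps q_*\rceil$ colors. Let $\old(w,c)$ be the number of neighbors of $w$ that still have color $c$, and define
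\[
\load(w,c):=\old(w,c)+\frac1a\,\bigl|\{w'\in N(w)\cap R_g:c\in L_{w'}\}\bigr| .
\]
The loads of $w$ over $c\in\CC_g$ sum to at most $\deg(w,Y_g)\leq(1+3\eps)d_*$. Also, $d_*/q_*\leq(1+o(1))d/q$. So some color of $\CC_g\setminus L_w$ has load at most
\[
\frac{(1+3\eps)d_*}{q_*-a}\leq(1+5\eps)\frac dq .
\]
While some list $L_w$ contains a color of load above $(1+6\eps)d/q$, we swap it for such a lighter color. A swap lowers the potential
\[
\sum_{w\in R_g}\sum_{c\in L_w}\old(w,c)+\frac1a\sum_{\text{edges }ww'\text{ in }R_g}|L_w\cap L_{w'}|
\]
by the difference of the two loads, which is at least $\eps d/q$. The potential lies in $[0,|R_g|d]$. Hence there are $O(|R_g|q)$ swaps, and each takes $\Ot(d)$ time.

\medskip\noindent\textbf{Choosing colors.}
Apply Proposition~\ref{prop:balance}. Each $w\in R_g$ picks a color from $L_w$, and coordinate $(v,c)$ counts the neighbors of $v$ in $R_g$ that pick $c$. This takes $\Ot(|R_g|dq)$ time, and the additive error is $O(\ell)=O(d/(q\ell^4))$. Three estimates finish the proof.
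\begin{itemize}
\item A vertex of $R_g$ has at most $(1+\eps)(1+6\eps)d/q+O(\ell)\leq h$ neighbors of its own color.
\item A vertex that kept a color of $\CC_g$ lies outside $A_{\rho_g+1}$, so it has at most $d/\ell^9$ neighbors in $R_g$. Since $a=\Omega(q/\ell^5)$, it gains $O(d/(q\ell^4))\leq d/(q\ell^3)$ neighbors of its own color.
\item Every vertex has at most $2d_*$ neighbors in $R_g$. So it gains $O(d_*/a+\ell)=O(d/q)\leq d/\ell^{10}$ neighbors of any one color.\qedhere
\end{itemize}
\end{proof}

\subsection{Concluding the Proof of Lemma~\ref{lem:stage}}

We can no longer afford to uncolor both endpoints of every new edge. We uncolor only vertices that receive many new edges. The remaining new edges may destroy frugality, so we keep them in a separate set $F$ of oriented edges with small out-degree. Neighbors along $F$, in either direction, are called \emph{$F$-neighbors}.

Recall that $r=\lceil3\log_2\ell\rceil$. Starting from a set $X$, a sequence of $r$ applications of Lemma~\ref{lem:defective} changes at most $B|X|$ vertices, where
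\[
B:=r\,(1+\ell^9)^{mr}=\Oh(1).
\]
Put $\theta:=d/(q\ell^3)$ and $\tau:=\theta/(12\ell B)$. As before, $\varphi$ denotes the partial coloring given by a main palette of $q$ colors.

\begin{Algorithm}[Processing one batch]\label{alg:stage}\leavevmode
\begin{enumerate}
\item Update $G$, and drop deleted edges from $F$. Let $X$ be the set of vertices incident to more than $\tau$ inserted edges, and uncolor $X$. Add to $F$ every inserted edge that has an endpoint outside $X$, oriented away from such an endpoint.
\item While $X\neq\emptyset$, perform the following \emph{round}.
\begin{enumerate}
\item Define $G^*$ by adding leaves to $G-F$. If a vertex $v$ now has $j$ $F$-neighbors of main color $c$, attach to $v$ exactly $\min\{j,\lfloor d/\ell^{10}\rfloor\}$ new leaves of color $c$.
\item Apply Lemma~\ref{lem:defective} $r$ times in $G^*$, starting from $X$ and $D=d$.
\item Split the last uncolored set into $\lceil q/\ell^3\rceil$ parts in $G-F$. Give each part a spare color that has never been used before.
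\item Let $R$ be the set of vertices that received a color in this round. Replace $X$ by the set of vertices with more than $\theta$ $F$-neighbors in $R$, and uncolor them.
\end{enumerate}
\end{enumerate}
\end{Algorithm}

The graph $G^*$ has at most $n^2$ vertices and maximum degree at most $d$. Its added leaves never enter a shell, so they keep their colors. We never build $G^*$ in full. When an adjacency list is read, we generate it in $\Ot(d)$ time from the colors at the start of the round.

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
We analyze Algorithm~\ref{alg:stage}. The first three claims below hold together by induction on the rounds.

\medskip\noindent\textbf{Number of rounds.}
There are at most $3\ell$ batches, so every out-degree in $F$ is at most $3\ell\tau=\theta/(4B)$. As $|R|\leq B|X|$, at most $\theta|X|/4$ edges of $F$ have their tail in $R$. Each vertex selected in Step 2(d) is the head of at least $\theta/2$ of these edges. Thus every round at least halves $|X|$, and there are at most $3\ell(\ell+1)$ rounds over all batches. In particular, $O(q/\ell)\leq\eps q$ spare colors are used.

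\medskip\noindent\textbf{Frugality.}
We track the frugality of $\varphi$ in $G-F$. Step 1 does not increase it, since both endpoints of every new edge of $G-F$ are uncolored. In a round, attaching the leaves adds at most $d/\ell^{10}$, and so does each of the $r$ halvings. The total over all rounds is $O(\ell^2r)\cdot d/\ell^{10}\leq d/\ell^7$, as a halving instance requires.

\medskip\noindent\textbf{Defect.}
We keep a bound $h$ on the defect in $G$, for main and spare colors alike. Initially $h=(1+8\eps)d/q$. Step 1 adds at most $\tau$. We claim that a round adds at most $(r+1)\theta$. Given this, the total increase is $O(\ell^2r\theta)=o(d/q)$, so $h\leq(1+9\eps)d/q$ throughout.

At the start of a round the defect of $\varphi$ in $G^*$ is at most $h$. After Step 2(b) it is at most $h+r\theta$. Let $v$ be a vertex that has color $c$ at the end of the round. Then $v$ has at most $\theta$ $F$-neighbors in $R$. We bound its other neighbors of color $c$ in three cases.
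\begin{itemize}
\item Suppose $c$ is a main color. Since $h+r\theta\leq2d/q<\lfloor d/\ell^{10}\rfloor$, the number of leaves of color $c$ at $v$ was not truncated. So these leaves account for all $F$-neighbors outside $R$ that have color $c$. Together with the neighbors of color $c$ in $G-F$, they number at most $h+r\theta$.
\item Suppose $c$ is a spare color of this round. Then its class lies in $R$. The set split in Step 2(c) is $(d/\ell^3)$-thin in $G-F$, so $v$ has at most $(1+\eps)d/q+O(\ell)\leq h$ neighbors of color $c$ in $G-F$.
\item Suppose $c$ is an older spare color. Then its class has not grown.
\end{itemize}
This proves the claim.

\medskip\noindent\textbf{Running time and changes to $G_\chi$.}
For a batch of $u$ edges, the first set $X$ has size at most $2u/\tau=\Oh(uq/d)$. Later sets shrink geometrically. A round takes $\Oh(|X|dq)$ time, so the batch takes $\Oh(uq^2)$ time, and $\Oh(uq/d)$ vertices change color.

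At the end of the batch, we update $G_\chi$ by checking the $u$ updated edges and all edges at the recolored vertices. Each recolored vertex has at most $2d/q$ monochromatic edges before the batch and at most $2d/q$ after it. Hence $G_\chi$ changes by $\Oh(u)$ edges.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Result~\ref{res:main} is its guarantee (c).

\end{document}
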